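\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\OK{\mathcal{O}_K}
\def\cN{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fd{\mathfrak{d}}
\def\fr{\mathfrak{r}}

\title[Norm-Euclidean Ideal Classes in Galois Fields]{Norm-Euclidean Ideal Classes in Galois Fields of Prime Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euclidean ideal classes, cyclic fields, Euclidean minima, genus characters, character sums}
\subjclass[2020]{Primary 11A05, 11R04, 11R20; Secondary 11R16, 11R29, 11L40}

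\begin{document}

\begin{abstract}
Lenstra extended the norm-Euclidean property to ideal classes and found all quadratic fields that have a norm-Euclidean class. We prove unconditionally that, for each odd prime $\ell$, only finitely many Galois fields of degree $\ell$ have one. When the class is non-principal, every ramified prime is less than $(2000\ell)^2$, and the conductor is $\ell^{2+o(1)}$. For $\ell=3$ this reduces a conjecture of Emmrich and Lyons to a finite search. We also give a logarithmic lower bound for Euclidean minima when the conductor is a product of two large primes.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $K$ is a number field, $\OK$ is its ring of integers, and $N$ is the absolute norm, on elements and on ideals. Following Lenstra~\cite{lenstra}, a fractional ideal $\fc$ is called norm-Euclidean if to each $\xi\in K$ there corresponds some $\gamma\in\fc$ with
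$$
  |N(\xi-\gamma)|<N\fc\,.
$$
The condition depends only on the class of $\fc$. For the principal class it says that $K$ is norm-Euclidean in the usual sense. Lenstra showed that the quadratic fields with a non-principal norm-Euclidean class are the fields $\Q(\sqrt d)$ with
$$
  d=-15,\,-5,\,10,\,15,\,85\,.
$$
Lezowski~\cite{lezowski} later found examples of higher degree and settled the pure cubic case.

We consider Galois fields of odd prime degree $\ell$. These have unit rank at least two, so the geometric methods available in unit rank one do not apply. For the principal class there is a classical result (see~\cite{heilbronn}):

\begin{theorem}[Heilbronn, 1951]\label{T:heilbronn}
The norm-Euclidean Galois fields of any one prime degree are finite in number.
\end{theorem}

McGown~\cite{mcgown} made this explicit, and his bounds were lowered in~\cite{lezowski.mcgown} and~\cite{bagger}. The cubic fields in Theorem~\ref{T:heilbronn} have been determined in~\cite{cubic}. Much less is known about non-principal classes. The closest earlier work is~\cite{emmrich.lyons}, which contains:

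\begin{theorem}[Emmrich \& Lyons, 2020]\label{T:EL}
At most two Galois cubic fields of discriminant up to $10^{11}$ have a non-principal norm-Euclidean class.
\end{theorem}

Emmrich and Lyons conjectured that there are no further cubic examples, and with this in view they bounded small cubic non-residues under the Generalized Riemann Hypothesis. We know of no unconditional bound for the discriminant of such a field, and of no bound of any kind when $\ell>3$. Our main result supplies one in every odd prime degree.

\begin{theorem}\label{T:main}
Let $K$ be a Galois field of odd prime degree $\ell$ with a non-principal norm-Euclidean class. Then exactly two primes ramify in $K$, and both are less than $(2000\ell)^2$. In particular, the conductor $f$ and the discriminant $\Delta$ satisfy
$$
  f<1.6\cdot10^{13}\,\ell^4\,,\qquad \Delta=f^{\ell-1}\,.
$$
\end{theorem}

Together with Theorem~\ref{T:heilbronn} and Lenstra's list, this answers the finiteness question for ideal classes.

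\begin{corollary}\label{C:finite}
For each prime $\ell$, only finitely many Galois fields of degree $\ell$ have a norm-Euclidean ideal class.
\end{corollary}

Theorem~\ref{T:main} does not prove the conjecture of Emmrich and Lyons. It confines any counterexample to conductors whose prime factors are below $3.6\cdot10^7$, and we have not searched that range.

For large degree we can say more. A field with two ramified primes has $f>4\ell^2$, and the fields in question cannot be far above this minimum.

\begin{theorem}\label{T:large}
For every $\varepsilon>0$, the fields in Theorem~\ref{T:main} satisfy $f\ll_\varepsilon \ell^{2+\varepsilon}$.
\end{theorem}

The method also measures how badly the norm-Euclidean property fails. The Euclidean minimum of the class of $\fc$ is
$$
  M(\fc):=\sup_{\xi\in K}\;\inf_{\gamma\in\fc}\;\frac{|N(\xi-\gamma)|}{N\fc}\,.
$$

\begin{theorem}\label{T:minima}
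Let $K$ be a Galois field of odd prime degree $\ell$ and conductor $pq$, where $q<p$ are primes. If $q$ is sufficiently large in terms of $\ell$, then every fractional ideal $\fc$ of $K$ satisfies
$$
  M(\fc)\geq\frac{\log q}{20}\,.
$$
\end{theorem}

The proofs rest on Heilbronn's congruence for norms at a totally ramified prime. In~\cite{mcgown,lezowski.mcgown,bagger} it is combined with bounds of Burgess type for small inert primes. We use it at the larger ramified prime $p$ only, and let the other ramified prime detect non-norms. This leads to a correlation between characters of two different moduli, over a range that can be as short as $\sqrt f$. We avoid estimating that correlation by applying the congruence to two multiples $ux$ and $vx$ at once, where $u/v$ is an $\ell$-th power modulo $p$. The device is related to the orthogonality criterion of Daboussi and K\'atai (see~\cite{katai}). In Theorem~\ref{T:main} the Euclidean property itself lets us take $u,v\leq 9$, whatever the degree.

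\section{Preliminaries}\label{S:prelim}

All ideals are nonzero, $[\fa]$ is the class of $\fa$, and $e(t)=\exp(2\pi it)$.

\subsection{Descent on ideals}

The following facts are due to Lenstra~\cite{lenstra}. We include the short proof.

\begin{lemma}\label{L:descent}
Let $c$ be a norm-Euclidean class. For each integral ideal $\fa\neq\OK$ there is an integral ideal $\fb$ with $N\fb<N\fa$ and $[\fa]=c\,[\fb]$. Hence $c$ generates the class group, and $c$ contains every proper integral ideal of least norm.
\end{lemma}

\begin{proof}
Take $\fc\in c$ and $\xi\in\fa^{-1}\fc\setminus\fc$. Choose $\gamma\in\fc$ with $|N(\xi-\gamma)|<N\fc$. Then $\fb=(\xi-\gamma)\fa\fc^{-1}$ has the required properties. Induction on the norm shows that $[\fa]$ is a power of $c$. If $N\fa$ is least, then $\fb=\OK$.
\end{proof}

\subsection{Fields with two ramified primes}\label{S:two}

From now on $K$ is Galois of odd prime degree $\ell$. Its conductor $f$ is a product of distinct factors, each of which is either $\ell^2$ or a prime congruent to $1$ modulo $\ell$. Its discriminant is $f^{\ell-1}$.

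Let $\cN$ be the set of norms of integral \emph{ideals} of $K$. A positive integer belongs to $\cN$ precisely when every inert prime occurs in it with exponent divisible by $\ell$.

A ramified prime $r$ is totally ramified, so the Galois group fixes the prime $\fr$ above it, and $\OK/\fr=\F_r$. For $\alpha\in\OK$ and $x\in\Z$ it follows that
\begin{equation}\label{E:congruence}
  \alpha\equiv x\pmod{\fr}\quad\Longrightarrow\quad N(\alpha)\equiv x^\ell\pmod r\,.
\end{equation}

When exactly two primes ramify, we write $p$ for the larger one and put $q=f/p$. Thus $p\equiv1\pmod\ell$, and $q$ is either $\ell^2$ or a prime with $2\ell<q<p$. A Dirichlet character of order $\ell$ belonging to $K$ factors as $\chi\overline\psi$, where $\chi$ and $\psi$ are primitive of order $\ell$ and have moduli $p$ and $q$. Both are even. An unramified prime $r$ splits if and only if $\chi(r)=\psi(r)$, and so
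\begin{equation}\label{E:norms}
  n\in\cN,\quad p\nmid n\quad\Longrightarrow\quad\psi(n)\in\{\chi(n),0\}\,.
\end{equation}

\begin{lemma}\label{L:genus}
Suppose $K$ has a non-principal norm-Euclidean class $c$. Then exactly two primes ramify. Moreover, there is an isomorphism $\theta$ from the class group to the group of $\ell$-th roots of unity such that $\theta([\fa])=\chi(N\fa)$ for all integral $\fa$ prime to $p$.
\end{lemma}

\begin{proof}
The Galois group permutes the proper integral ideals of least norm. By Lemma~\ref{L:descent} it fixes $c$, and hence every class. The product of the conjugates of an ideal is principal, so $c^\ell=1$ and the class number is $\ell$. If $t$ primes ramify, Chevalley's formula (see~\cite[Ch.~13, \S4]{lang}) says that the number of invariant classes is $\ell^{t-1}$. Thus $t=2$.

By (\ref{E:congruence}), the character $\fa\mapsto\chi(N\fa)$ is trivial on principal ideals prime to $p$, so it induces a homomorphism $\theta$ on the class group. Dirichlet's theorem gives a prime $r$ with $\chi(r)=\psi(r)\notin\{0,1\}$. This prime splits, so $\theta$ is nontrivial.
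\end{proof}

\subsection{Heilbronn's criterion for an ideal class}

The next lemma adapts the argument of Heilbronn~\cite{heilbronn}, as presented in~\cite{mcgown}, to an arbitrary class. In the quadratic case the argument goes back to Erd\H{o}s and Ko~\cite{erdos.ko}.

\begin{lemma}\label{L:criterion}
Let $r$ be a ramified prime and let $T\in\Z^+$. Suppose $\fc$ is a fractional ideal such that each $\xi\in K$ has some $\gamma\in\fc$ with $|N(\xi-\gamma)|<T\,N\fc$. Then there is an integral ideal $\fd$, prime to $r$, with the following property. For each $x\in\Z$ prime to $r$ there exists $b\in\Z$ such that
$$
  b\,N\fd\equiv x^\ell\pmod r\,,\qquad 0<|b|<Tr\,,
$$
and $|b|$ is the norm of an integral ideal in the class $[\fd]^{-1}$.
\end{lemma}

\begin{proof}
The hypothesis depends only on $[\fc]$. We may therefore take $\fc=\fr\fd$, where $\fr$ is the prime above $r$ and $\fd$ is integral and prime to $r$. Choose $\xi\in\fd$ with $\xi\equiv x\pmod\fr$. The hypothesis gives $\alpha=\xi-\gamma\in\fd$ with $\alpha\equiv x\pmod\fr$ and $|N(\alpha)|<Tr\,N\fd$. Put $b=N(\alpha)/N\fd$. Then $|b|$ is the norm of $\alpha\fd^{-1}$, and the congruence follows from (\ref{E:congruence}).
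\end{proof}

\section{Conditions Imposed by a Non-Principal Class}\label{S:conditions}

The theorem of this section collects the arithmetic needed for the conductor bounds. We keep the notation of \S\ref{S:two}.

\begin{theorem}\label{T:conditions}
Suppose $K$ has a non-principal norm-Euclidean class.
\begin{enumerate}
\item There is an $\ell$-th root of unity $\eta$ such that, whenever $0<a<p$ and $\chi(a)=\eta$, at least one of $a$ and $p-a$ belongs to $\cN$.
\item If $(f,30)=1$ and at most one of $2,3,5$ is inert, then $\chi(u)=\chi(v)$ for one of the pairs $(u,v)$ in Table~\ref{Table:pairs}.
\item If $q=\ell^2$, then $\ell<29$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$(u,v)$ & $\bigl(i/u,\,(i+1)/u\bigr)$ & $\bigl(j/v,\,(j+1)/v\bigr)$ & length of intersection\\
\hline
$(2,3)$ & $(0,\,1/2)$ & $(1/3,\,2/3)$ & $1/6$\\
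$(4,3)$ & $(1/4,\,1/2)$ & $(1/3,\,2/3)$ & $1/6$\\
$(2,5)$ & $(0,\,1/2)$ & $(1/5,\,2/5)$ & $1/5$\\
$(4,5)$ & $(1/4,\,1/2)$ & $(1/5,\,2/5)$ & $3/20$\\
$(8,5)$ & $(1/4,\,3/8)$ & $(1/5,\,2/5)$ & $1/8$\\
$(3,5)$ & $(1/3,\,2/3)$ & $(2/5,\,3/5)$ & $1/5$\\
$(9,5)$ & $(2/9,\,1/3)$ & $(1/5,\,2/5)$ & $1/9$\\
\hline
\end{tabular}
\medskip
\caption{Pairs of multipliers and their intervals\label{Table:pairs}}
\end{table}

The intervals in the table are for use in \S\ref{S:general}. In each row the four endpoints are distinct, and the two intervals overlap in length at least $1/9$.

\begin{proof}[Proof of Theorem~\ref{T:conditions}]
Let $c$ be the norm-Euclidean class. Put $\zeta=\theta(c)$, which is a primitive $\ell$-th root of unity.

(1) Apply Lemma~\ref{L:criterion} with $r=p$ and $T=1$, and set $\eta=\overline\chi(N\fd)$. If $\chi(a)=\eta$, then $a\,N\fd$ is an $\ell$-th power modulo $p$. We obtain $b\equiv a\pmod p$ with $|b|<p$ and $|b|\in\cN$. Hence $b=a$ or $b=a-p$.

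(2) Let $r<s\leq5$ be the two smallest split primes. An element of $\cN$ with an inert prime factor is at least $8$, so the elements of $\cN$ below $s$ are powers of $r$. Lemma~\ref{L:descent}, applied to primes above $r$ and $s$, gives $\chi(r)=\zeta$ and $\chi(s)=\zeta\chi(r^k)$ for some $k\geq0$ with $r^k<s$. Take $(u,v)=(r^{k+1},s)$. The table lists all the possibilities.

(3) Suppose $q=\ell^2$ and $\ell\geq29$. Apply Lemma~\ref{L:criterion} with $r=\ell$ and $T=1$, and define
$$
  \cS:=\{n\in\cN\mid n<\ell,\ \chi(n)=\theta([\fd])^{-1}\}\,.
$$
Since $x^\ell\equiv x\pmod\ell$, the set $\cS$ meets every pair $\{a,\ell-a\}$ with $0<a<\ell$. In particular, $\#\cS\geq(\ell-1)/2$.

If $2$ is inert, then $\cS$ contains no even number, because $2^\ell>\ell$. So $\cS$ contains every odd number below $\ell$, and $\chi(3)=\chi(1)=1$. But $3$ is then the least element of $\cN$ after $1$, which gives $\chi(3)=\zeta$, a contradiction.

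Thus $2$ splits, and $\chi(2)=\zeta$. For each odd $n<\ell$, the set $\cS$ contains at most one of $n,2n,4n,\dots$. By counting, it contains exactly one, and it also contains exactly one member of each pair $\{a,\ell-a\}$. It follows that all positive integers below $\ell$ lie in $\cN$, that $\cS$ contains every odd number in $(\ell/2,\ell)$, and that $\cS$ contains no even number below $\ell/2$.

As $\ell/12>2$, there are odd integers $n_1\in(\ell/6,\ell/4)$ and $n_2\in(\ell/4,\ell/3)$. We have $3n_1\in\cS$ and $2n_1\notin\cS$, so $\chi(3)\neq\zeta$. Also $\cS$ contains $3n_2$ and one of $n_2,2n_2$, so $\chi(3)\in\{1,\zeta\}$. Hence $\chi(3)=1$. This is impossible, since Lemma~\ref{L:descent} gives $\chi(3)\in\{\zeta,\zeta^2\}$.
\end{proof}

\section{Conductor Bounds}\label{S:bounds}

In this section $K$ has a non-principal norm-Euclidean class, and $\eta$ is as in Theorem~\ref{T:conditions}. Put
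$$
  \cA:=\{a\in\Z\mid 0<a<p,\ \chi(a)=\eta\}\,,\qquad\#\cA=\frac{p-1}{\ell}\,.
$$
Call an integer $a$ \emph{admissible} if $\psi(a)$ or $\psi(a-p)$ lies in $\{\eta,0\}$. This depends only on $a$ modulo $q$. By Theorem~\ref{T:conditions}(1) and (\ref{E:norms}), every element of $\cA$ is admissible.

We count with the triangular weights
$$
  w(x)=\max\{0,\,1-|x-x_0|/H\}\,,\qquad x_0\in\Z,\quad H\in\Z^+,
$$
and we call $H$ the width. Such a weight is supported on $2H-1$ consecutive integers, and its sum is $H$. Any open interval of length at least $2H$ contains the support of one of them.

Let $B$ be the largest absolute value of a sum
$$
  \sum_{x\bmod p}\Bigl(\mathbf 1_{\chi(x)=\omega}-\frac1\ell\Bigr)e(hx/p)\,,\qquad \omega^\ell=1,\quad h\in\Z\,.
$$
The evaluation of Gauss sums gives $B\leq\sqrt p$. For $\omega^\ell=1$, $a,m\in\Z$, $p\nmid m$ and $H\leq p$, Lemma~\ref{L:fejer} shows that
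\begin{equation}\label{E:coset}
  \Biggl|\,\sum_{\chi(a+mx)=\omega}w(x)-\frac H\ell\,\Biggr|\leq B\,.
\end{equation}

\subsection{Two special cases}

We first dispose of fields with two very small inert primes, and of fields in which $q$ is much smaller than $p$.

\begin{proposition}\label{P:inert}
If two of the primes $2,3,5$ are inert, then $\lfloor p/450\rfloor\leq\ell B$.
\end{proposition}

\begin{proof}
We may assume $H:=\lfloor p/450\rfloor\geq1$. Let $r,s$ be the two primes and put $m=r^2s^2\leq225$. Choose $a$ with $a\equiv r\pmod{r^2}$ and $p-a\equiv s\pmod{s^2}$. Neither $a+mx$ nor $p-(a+mx)$ can lie in $\cN$, so $a+mx\notin\cA$ for all $x\in\Z$. The condition $0<a+mx<p$ defines an interval of length at least $2H$. With $w$ supported in this interval, the sum in (\ref{E:coset}) vanishes for $\omega=\eta$.
\end{proof}

The second case uses a mean square argument in the manner of Davenport and Erd\H{o}s~\cite{davenport.erdos}.

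\begin{proposition}\label{P:ratio}
If $p\geq(2000\ell)^2$, then $p<200q$. In particular, $q$ is a prime greater than $10^5$.
\end{proposition}

\begin{proof}
Let $\rho$ be the proportion of residues modulo $q$ that are admissible. For $x\in\Z$, let $\nu(x)$ count the integers $0\leq j<40$ with $x+jq\in\cA$. If $\nu(x)\neq0$, then $x$ is admissible and $-39q<x<p$. So $\nu$ is supported on at most $\rho(p+40q)$ integers. Using (\ref{E:cyclotomic}), we have
$$
  \sum_x\nu(x)=\frac{40(p-1)}\ell\,,\qquad
  \sum_x\nu(x)^2\leq\frac{40p}\ell+1600\Bigl(\frac p{\ell^2}+\sqrt p\Bigr)\,.
$$
Since $1/40+\ell/\sqrt p\leq0.0255$, Cauchy's inequality yields
\begin{equation}\label{E:ratio}
  0.99<\Bigl(1-\frac1p\Bigr)^2\leq\Bigl(1+\frac{40q}p\Bigr)\bigl(\rho+0.0255\,\rho\ell\bigr)\,.
\end{equation}

The number of residues at which $\psi$ is $\eta$ or $0$ equals $(q-1)/\ell+1$ when $q$ is prime, and $2\ell-1$ when $q=\ell^2$. In these two cases we get, respectively,
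$$
  \rho\leq\frac2\ell+\frac{2(\ell-1)}{\ell q}\,,\qquad\rho\leq\frac{4\ell-2}{\ell^2}\,.
$$
Thus $\rho\ell<4$. Also $\rho\leq0.72$, unless $\ell=3$ and $q\in\{7,9,13,19\}$. Outside these exceptions, $p\geq200q$ would make the right side of (\ref{E:ratio}) at most $1.2\cdot0.822<0.99$.

In the exceptional cases we have $\rho\leq8/9$. For prime $q$ this follows from the bound above. For $q=9$, consider the three residues $a\equiv2\pmod3$. Both $\psi(a)$ and $\psi(a-p)$ run once through the cube roots of unity, so one of these residues is not admissible. The right side of (\ref{E:ratio}) is now at most $(1+760/p)(8/9)(1.0765)<0.99$, so the exceptional cases do not occur.

Finally, $q>p/200\geq2\cdot10^4\,\ell^2$ gives the last assertion.
\end{proof}

\subsection{The remaining fields}\label{S:general}

Suppose that $q>45$ is prime and that $\chi(u)=\chi(v)$ for a pair in Table~\ref{Table:pairs}. Take $i,j$ from the same row, and define
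\begin{align*}
  L_1(x)&=ux-ip\,, & L_2(x)&=ux-(i+1)p\,,\\
  L_3(x)&=vx-jp\,, & L_4(x)&=vx-(j+1)p\,.
\end{align*}
Any two of the four zeros differ by $pn/(uv)$ for an integer $n$ with $0<|n|\leq45$. The zeros are therefore distinct modulo $q$. Let $\mathcal E$ be the set of integers $x$ for which both
$$
  \{\psi(L_1(x)),\psi(L_2(x))\}\quad\text{and}\quad\{\psi(L_3(x)),\psi(L_4(x))\}
$$
meet $\{\eta,0\}$. This set is a union of residue classes modulo $q$.

\begin{lemma}\label{L:lower}
In this situation there is a weight $w$ of width $H=\lfloor p/18\rfloor$ with
$$
  \sum_{x\in\mathcal E}w(x)\geq\frac H\ell-B\,.
$$
\end{lemma}

\begin{proof}
By the table, the conditions $0<L_1(x)<p$ and $0<L_3(x)<p$ define an interval of length at least $p/9$. Choose $w$ supported there. If $x$ is in this interval and $\chi(x)=\eta\overline\chi(u)$, then both $L_1(x)$ and $L_3(x)$ belong to $\cA$. They are admissible, so $x\in\mathcal E$. Now apply (\ref{E:coset}).
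\end{proof}

The upper bound for the same sum involves only the character $\psi$.

\begin{lemma}\label{L:upper}
Put $\sigma=1-1/\ell$ and $W=8\sigma^2(1+2\sigma^2)$. Every weight $w$ of width $H$ satisfies
$$
  \sum_{x\in\mathcal E}w(x)\leq(1-\sigma^2)^2H+\bigl(W\sqrt q+4\bigr)\Bigl(1+\frac Hq\Bigr)\,.
$$
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{E:G}
  G(y):=\frac1\ell+\frac1\ell\sum_{k=1}^{\ell-1}\overline\eta^{\,k}\psi^k(y)\,.
\end{equation}
When $q\nmid y$, this is the indicator of $\psi(y)=\eta$. Otherwise it equals $1/\ell$. Write $g_k(x)=G(L_k(x))-1/\ell$ and
$$
  P:=\bigl(1-(\sigma-g_1)(\sigma-g_2)\bigr)\bigl(1-(\sigma-g_3)(\sigma-g_4)\bigr)\,.
$$
Then $P\geq0$, and $P$ is the indicator of $\mathcal E$ away from the four zeros of the $L_k$ modulo $q$. By Lemma~\ref{L:fejer}, each of these four classes has total weight at most $1+H/q$.

Expand $P$ as a linear combination of products of nontrivial powers of the $\psi(L_k(x))$. The coefficients of each $g_k$ have absolute values summing to $\sigma$. Hence the absolute values of the coefficients of the terms involving exactly $n$ of the forms add up to the coefficient of $z^n$ in
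$$
  R(z):=\bigl(1-\sigma^2+2\sigma^2z+\sigma^2z^2\bigr)^2\,.
$$
The constant term is $R(0)=(1-\sigma^2)^2$, and $R'(1)=W$. As the zeros of the forms are distinct, Lemma~\ref{L:weil} gives
$$
  \Biggl|\,\sum_{x\bmod q}\bigl(P(x)-R(0)\bigr)e(hx/q)\Biggr|\leq W\sqrt q
$$
for every $h$. Another application of Lemma~\ref{L:fejer} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:genus}, it is enough to prove $p<(2000\ell)^2$. Suppose instead that $\sqrt p\geq2000\ell$. Proposition~\ref{P:ratio} shows that $q$ is a prime greater than $10^5$, with $p/200<q<p$. Since $\ell B\leq p/2000$, Proposition~\ref{P:inert} shows that at most one of $2,3,5$ is inert. Theorem~\ref{T:conditions}(2) now provides a pair $(u,v)$.

Put
$$
  \delta:=\frac1\ell-(1-\sigma^2)^2=\frac1\ell-\frac{(2\ell-1)^2}{\ell^4}\,.
$$
Lemmas~\ref{L:lower} and~\ref{L:upper}, with $H=\lfloor p/18\rfloor$, give
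$$
  \delta H\leq\sqrt p+W\Bigl(\sqrt q+\frac p{18\sqrt q}\Bigr)+49\,.
$$
The number $t=\sqrt{q/p}$ lies in $[1/18,1]$, and $t+1/(18t)\leq19/18$ on this interval. Therefore $\delta p\leq(18+19W)\sqrt p+900$, and so
\begin{equation}\label{E:final}
  2000\,\ell\delta\leq\delta\sqrt p<19(1+W)\,.
\end{equation}
If $\ell=3$, then $\delta=2/81$ and $W=544/81$. The left side of (\ref{E:final}) exceeds $148$, while the right side is less than $147$. If $\ell\geq5$, then $\ell\delta>1/3$ and $W<24$. The left side exceeds $666$, while the right side is less than $475$. Both cases are contradictory.
\end{proof}

\subsection{Large degree}

We quote two results on a subgroup $\Gamma\subseteq\F_r^\times$, where $r$ is prime. The first is due to Bourgain, Glibichuk and Konyagin~\cite{bgk}. For each $\alpha>0$ there exists $\beta>0$ such that, if $\#\Gamma>r^\alpha$ and $r\nmid h$, then
\begin{equation}\label{E:bgk}
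  \sum_{x\in\Gamma}e(hx/r)\ll_\alpha r^{-\beta}\,\#\Gamma\,.
\end{equation}
The second is due to Heath-Brown and Konyagin~\cite{hbk}. If $\#\Gamma<r^{2/3}$, then
\begin{equation}\label{E:hbk}
  \#\{(x_1,x_2,x_3,x_4)\in\Gamma^4\mid x_1-x_2=x_3-x_4\}\ll(\#\Gamma)^{5/2}\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:large}]
Theorem~\ref{T:main} covers any bounded range of $\ell$. For $\ell\geq29$, Theorem~\ref{T:conditions}(3) shows that $q$ is a prime less than $p$. It therefore suffices to rule out, for fixed $\varepsilon>0$, a sequence of fields with $\ell\to\infty$ and $p\geq\ell^{1+\varepsilon}$.

Along such a sequence, (\ref{E:bgk}) applied to the kernel of $\chi$ gives $B=o(p/\ell)$. By Proposition~\ref{P:inert} and Theorem~\ref{T:conditions}(2), we are eventually in the situation of \S\ref{S:general}. Let $\Gamma$ be the kernel of $\psi$, and let $n=(q-1)/\ell$ be its order. Theorem~\ref{T:main} implies $n<2000\sqrt q$, so (\ref{E:hbk}) applies for large $\ell$.

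We first show that $n$ is bounded. Let $C,C'$ be cosets of $\Gamma$. Suppose a nonzero residue $t$ has $\nu$ representations as $y-z$ with $y\in C$ and $z\in C'$. Every element of $t\Gamma$ has the same number of representations. Hence
$$
  n\nu^2\leq\#\{y,y'\in C,\ z,z'\in C'\mid y-y'=z-z'\}\ll n^{5/2}\,,
$$
by Cauchy's inequality and (\ref{E:hbk}). Thus $\nu\ll n^{3/4}$. Since the zeros of the $L_k$ are distinct, $\mathcal E$ consists of $O(n^{3/4})$ classes modulo $q$. Each has weight $O(p/q)$, so Lemma~\ref{L:lower} gives
$$
  \frac p\ell\ll n^{3/4}\,\frac pq\leq n^{-1/4}\,\frac p\ell\,.
$$
This proves that $n$ is bounded.

There are at most $2(n+1)$ admissible classes modulo $q$. Each meets $(0,p)$ in a subset of a progression $a+qx$ with $0\leq x<p/q$. Apply (\ref{E:coset}) with $x_0=0$ and $H=\lfloor p/\sqrt\ell\rfloor$. For large $\ell$ the weight is at least $1/2$ on this range of $x$, because $q>2\ell$. So each admissible class contains at most $2(H/\ell+B)=o(p/\ell)$ elements of $\cA$. This contradicts $\#\cA=(p-1)/\ell$.
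\end{proof}

\section{Euclidean Minima}\label{S:minima}

For Theorem~\ref{T:minima} we can no longer use Lemma~\ref{L:descent}. We obtain many multipliers from the pigeonhole principle and use them in pairs.

\begin{proof}[Proof of Theorem~\ref{T:minima}]
Put $T=\lceil(\log q)/20\rceil$ and suppose $M(\fc)<T$. Apply Lemma~\ref{L:criterion} with $r=p$, and set $\eta=\overline\chi(N\fd)$. By (\ref{E:norms}), for each $0<a<p$ with $\chi(a)=\eta$ there is an integer $-T\leq k<T$ with $\psi(a+kp)\in\{\eta,0\}$. With $G$ as in (\ref{E:G}), define
$$
  \Phi(y):=\prod_{-T\leq k<T}\bigl(1-G(y+kp)\bigr)\,,\qquad\mu:=\Bigl(1-\frac1\ell\Bigr)^{2T}.
$$
Then $0\leq\Phi\leq1$. For $a$ as above we have $\Phi(a)=0$, unless $q$ divides one of the $a+kp$. This exception occurs for at most $4Tp/q$ values of $a$.

Let $U=q^{1/8}$. Choose a set $\mathcal U$ of $J\gg U/(\ell\log U)$ primes in $(U,2U]$ on which $\chi$ is constant. Write $\langle y\rangle$ for the least nonnegative residue of $y$ modulo $p$, and put
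$$
  S(x):=\sum_{u\in\mathcal U}\Phi(\langle ux\rangle)\,.
$$
There are $(p-1)/\ell$ integers $0<x<p$ with $\chi(ux)=\eta$ for all $u\in\mathcal U$. We have $S(x)=0$ for all but $4JTp/q$ of them. For large $q$ it follows that
\begin{equation}\label{E:variance}
  \sum_{0<x<p}\bigl(S(x)-J\mu\bigr)^2\geq\frac p{2\ell}\,J^2\mu^2\,.
\end{equation}

Expand the square. The diagonal terms contribute at most $Jp$. For distinct $u,v\in\mathcal U$, divide the range of $x$ into at most $4U$ intervals on which $i=\lfloor ux/p\rfloor$ and $j=\lfloor vx/p\rfloor$ are constant. At a cost of $O(Tp/U)$, we discard the intervals with $i<T$ or $i\geq u-T$.

On each remaining interval, the $4T$ linear forms
$$
  ux-(i-k)p\,,\qquad vx-(j-k')p\qquad(-T\leq k,k'<T)
$$
have distinct zeros modulo $q$. Within either family this holds because $2T<q$. A coincidence between the families would give $v(i-k)\equiv u(j-k')\pmod q$. Both sides are $O(U^2)$, so they would be equal. Then $u$ would divide $i-k$, which is impossible since $0<i-k<u$.

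On such an interval, the product $\bigl(\Phi(\langle ux\rangle)-\mu\bigr)\bigl(\Phi(\langle vx\rangle)-\mu\bigr)$ is therefore a linear combination of functions of the kind in Lemma~\ref{L:weil}. Each has between $1$ and $4T$ factors, and the absolute values of the coefficients sum to at most $16^T$. Summing (\ref{E:incomplete}) over the intervals and using $q<p$, we obtain
$$
  \sum_{0<x<p}\bigl(\Phi(\langle ux\rangle)-\mu\bigr)\bigl(\Phi(\langle vx\rangle)-\mu\bigr)
  \ll p\,\Bigl(\frac TU+\frac{16^T\,TU\log q}{\sqrt q}\Bigr)\,.
$$
Since $16^T\ll q^{0.14}$, comparison with (\ref{E:variance}) gives
$$
  \frac{\mu^2}\ell\ll\frac1J+\frac TU+\frac{16^T\,TU\log q}{\sqrt q}\ll\ell\,q^{-1/8}\log q\,.
$$
On the other hand, $\mu^2\geq(2/3)^{4T}\gg q^{-0.09}$. These bounds are incompatible once $q$ is large in terms of $\ell$.
\end{proof}

\appendix
\section{Estimates for Character Sums}\label{S:appendix}

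We record the standard estimates used above. The first underlies the smoothed P\'olya--Vinogradov inequality (see~\cite{lps}).

\begin{lemma}\label{L:fejer}
Let $w$ be a triangular weight of width $H$. Let $\varphi:\Z\to\C$ have period $m$, and suppose that
$$
  \Biggl|\,\sum_{x\bmod m}\varphi(x)e(hx/m)\Biggr|\leq A\qquad\text{for all }h\in\Z\,.
$$
Then $|\sum_xw(x)\varphi(x)|\leq A(1+H/m)$. If $H\leq m$, the factor $1+H/m$ may be omitted. In particular, each residue class modulo $m$ has total weight at most $1+H/m$.
\end{lemma}

\begin{proof}
After a translation, $x_0=0$. The function $\widehat w(t)=\sum_xw(x)e(-tx)$ is Fej\'er's kernel, which is nonnegative. Fourier inversion modulo $m$ gives
$$
  \Bigl|\sum_xw(x)\varphi(x)\Bigr|\leq\frac Am\sum_{h\bmod m}\widehat w(h/m)=A\sum_{k\in\Z}w(km)\,.
$$
The last sum equals $1$ if $H\leq m$. In general it is at most $1+H/m$, by comparison with an integral. For the final assertion, let $\varphi$ be the indicator of the class and take $A=1$.
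\end{proof}

The second is Weil's bound (see~\cite[Ch.~II, Theorems 2C$'$ and 2G]{schmidt}).

\begin{lemma}\label{L:weil}
Let $\psi$ have order $\ell$ modulo a prime $q$. Let $n\geq1$, let $x_1,\dots,x_n$ be distinct modulo $q$, and put
$$
  F(x)=\prod_{i=1}^n\psi^{k_i}(x-x_i)\,,\qquad 0<k_i<\ell\,.
$$
Then $|\sum_{x\bmod q}F(x)e(hx/q)|\leq n\sqrt q$ for all $h\in\Z$. For $h=0$ the bound improves to $(n-1)\sqrt q$.
\end{lemma}

By the usual completion of sums, every interval $I$ of integers satisfies
\begin{equation}\label{E:incomplete}
  \sum_{x\in I}F(x)\ll n\sqrt q\,\Bigl(\frac{\#I}q+\log q\Bigr)\,.
\end{equation}

Finally, let $\chi$ have order $\ell$ modulo the prime $p$, let $\eta^\ell=1$, and suppose $p\nmid t$. Form the function (\ref{E:G}) with $\chi$ in place of $\psi$. Expanding $\sum_{a\bmod p}G(a)G(a+t)$ and applying Lemma~\ref{L:weil} with $h=0$ gives
\begin{equation}\label{E:cyclotomic}
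  \#\{a\bmod p\mid\chi(a)=\chi(a+t)=\eta\}\leq\frac p{\ell^2}+\sqrt p\,.
\end{equation}

\end{document}
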